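\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\opt}{\mbox{\sc opt}}
\newcommand{\cyc}{\mbox{\sc cyc}}

\title{Covering Tours with Turn Costs via Euler Tours of Strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unit square cutter is to sweep an integral orthogonal polygon, possibly
with holes, along a closed axis-parallel route with as few turns as
possible. Arkin, Bender, Demaine, Fekete, Mitchell, and Sethia approximate
the optimum within a factor of 3.75 by building a cycle cover and merging
its cycles. We give a simpler proof that needs no merging and lowers the
factor to 2.5. The route is an Euler tour in the crossing graph of the rows
and columns of the polygon, and it is found in $O(n^3)$ time for $n$
boundary edges. A variant gives the factor 2.5 for cycle covers.
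\end{abstract}

\section{Introduction}

A machine that mills or inspects a region has to slow down whenever it
changes direction, so it is natural to measure its route by the number of
turns. Arkin et al.~\cite{abdfms} showed that minimizing this number is
NP-hard. Their central approximation result \cite[Theorem~5.8]{abdfms}
concerns integral orthogonal polygons with $n$ edges and $N$ pixels. It
gives the factor 2.5 for cycle covers and the factor 3.75 for tours, in
time $O(N^{2.376}+n^3)$ or $O(n^{2.5}\log N+n^3)$. We reprove this theorem
in a stronger form; see Table~\ref{tab}.

\begin{enumerate}
\item[(1)] We obtain a 2.5-approximation for tours
(Theorem~\ref{th:tour}). The earlier proof matches strip ends under a
distance that depends on headings, turns the matching into cycles, and
merges intersecting or touching cycles by a case analysis, at a loss of a
factor $3/2$. Here all distances are ordinary graph distances and nothing
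is merged. We put every strip that runs along the boundary into the strip
cover. Each upper left corner then saves one turn, and these savings pay
for making the solution connected. Even without weighted matching, the
argument gives the factor~3.

\item[(2)] We obtain a 2.5-approximation for cycle covers
(Theorem~\ref{th:cover}). The proof in \cite{abdfms} compares its cycle
cover with an optimal \emph{tour}, and that bound already follows
from~(1). A comparison with an optimal \emph{cycle cover} needs a further
argument, because a single cycle may contain an odd number of the points
to be matched. Section~\ref{sec:cover} supplies one. It is not used
for~(1).
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Arkin et al.~\cite{abdfms} & This paper\\
\hline\hline
Factor for tours & 3.75 & 2.5\\
Factor for cycle covers & 2.5 (see (2) above) & 2.5\\
Time, pixels listed & $O(N^{2.376}+n^3)$ & $O(N+n^3)$\\
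Time, boundary given & $O(n^{2.5}\log N+n^3)$ & $O(n^3)$\\
\hline
\end{tabular}
\caption{Guarantees for integral orthogonal milling.}\label{tab}
\end{table}

\subsubsection*{Related Work}

The closest work is \cite{abdfms} itself. We take three ideas from it,
though none of its lemmas: strip covers are vertex covers of a bipartite
graph (see also Hassin and Megiddo~\cite{hm}), a boundary pixel forces a
direction of travel, and the ends of strips can be paired at half the cost
of a tour. We know of no earlier improvement of the factor 3.75. Fekete
and Krupke~\cite{fk} proved that the cycle cover problem is NP-hard as
well. Their LP method applies to more general coverage problems and gives
the factors 4 and 6 for cycle covers and tours in our setting. Stein and
Wagner~\cite{sw} obtain the factor 2 when the route is not confined to a
region. Benbernou et al.~\cite{bddl} mill the surface of a grid polyhedron
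by touring a connected vertex cover in a crossing graph of bands. That is
close to our point of view, but bands have no ends, so no parity
correction arises there.

Our overall plan (required edges, connecting edges, parity correction) is
that of Christofides~\cite{c} and of postman algorithms~\cite{ej,f}.
Reversing part of an Euler tour is a classical operation of
Kotzig~\cite{k}, and folding a vertex onto one with a larger neighborhood
is standard in the study of graph homomorphisms~\cite{hn}.

\section{Preliminaries}

\subsubsection*{Problem Definitions}

We use the grid model of \cite[Section~2]{abdfms}. The region $P$ is a
connected union of $N\ge2$ unit pixels, bounded by $n$ edges. A
\emph{cycle} is a closed walk of positive length that steps between
adjacent pixels. A right-angle turn costs 1 and a U-turn costs 2. A
\emph{cycle cover} is a set of cycles that together visit every pixel, and
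a \emph{tour} is a cycle cover with one cycle. Let $\cyc\le\opt$ be the
minimum costs of a cycle cover and of a tour.

We write a cycle as a cyclic sequence of \emph{links}, alternately
horizontal and vertical, placing a link of length zero in each U-turn.
Consecutive links meet in a pixel called a \emph{joint}. The cost equals
the number of links and also the number of joints. Conversely, a cyclic
alternating sequence of $m$ links, not all of length zero, traces a cycle
of cost at most $m$.

A \emph{strip} is a maximal horizontal or vertical run of pixels. The
\emph{strip graph} $B$ has the strips as vertices and the pixels as edges,
each pixel joining the two strips that cross in it. This graph is
bipartite and connected. By reading links as strips and joints as edges,
we identify cycles with closed walks in $B$.

The \emph{near end} of a strip is its leftmost or topmost pixel, and the
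\emph{far end} is its rightmost or bottommost pixel. A horizontal strip is
a \emph{wall strip} if one of its pixels lacks an upper or a lower
neighbor in $P$. Vertical wall strips are defined likewise. Let $A$ be the
set of wall strips. Each boundary edge runs along just one strip, so
$|A|\le n$. Note that
\begin{equation}\label{eq:end}
\mbox{a strip that crosses another strip at one of the latter's ends
belongs to $A$.}
\end{equation}
An \emph{NW corner} is a pixel with no left and no upper neighbor, that
is, a pixel that is the near end of both its strips. An \emph{SE corner}
is the far end of both its strips. Let $\kappa$ be the number of NW
corners.

\subsubsection*{Graph-Theoretic Facts}

Edges are counted with multiplicity, and $+$ denotes the union of
multisets. For a vertex set $T$, a \emph{$T$-join} is a multiset of edges
whose vertices of odd degree are exactly those of $T$. We rely on two
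textbook algorithms for graphs with $k$ vertices~\cite{s}. A
minimum-weight vertex cover of a bipartite graph can be found by one
maximum flow in $O(k^3)$ time. In a connected graph, for $|T|$ even, a
minimum $T$-join can be found by one weighted matching in $O(k^3)$
time~\cite{ej}, and it is a forest.

We also use \emph{halving}. If a closed walk visits all of $T$ and $|T|$
is even, then its edges split into two $T$-joins: cut the walk at one
visit to each vertex of $T$ and take alternate pieces.

\section{Approximation Tools}

\subsection{Strip Covers}

Throughout, $C$ is a smallest vertex cover of $B$ that contains $A$. Thus
every pixel lies on a strip of $C$.

\begin{lemma}\label{le:lower}
Every cycle cover has a link on every wall strip, and $|C|\le\cyc$.
\end{lemma}

\begin{proof}
Let $s$ be a wall strip, say horizontal, and let $p\in s$ lack an upper or
a lower neighbor. Some link contains $p$. If this link is vertical, then
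it ends at $p$, and the link that it meets there lies on $s$. Hence the
strips carrying links form a vertex cover that contains $A$, and there are
no more of them than links.
\end{proof}

Let $F$ be the set of near ends of the strips in $C$, each such pixel
taken once. By (\ref{eq:end}), both strips of a pixel in $F$ lie in $C$.

\begin{lemma}\label{le:corner}
We have $|F|=|C|-\kappa$, and every component of the graph $(C,F)$
contains an NW corner.
\end{lemma}

\begin{proof}
Two strips have the same near end exactly when this pixel is an NW corner,
and then both lie in $A\subseteq C$. This gives the count. Now start from
any strip of $C$, and pass repeatedly to the strip that crosses the
current one at its near end. The near end moves up or left at each step,
until it is an NW corner.
\end{proof}

\subsection{Folding}

A \emph{fold} maps each strip $s$ to a parallel strip $f(s)$ that crosses
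every strip crossed by $s$. If $h$ crosses $v$, then $f(h)$ crosses $v$,
and therefore $f(h)$ crosses $f(v)$. So a fold maps edges to edges and
walks to walks. If it fixes each strip of $T$, it maps $T$-joins to
$T$-joins of the same size.

\begin{lemma}\label{le:fold}
The induced graph $B[A]$ is connected. For $T\subseteq A$, a minimum
$T$-join of $B[A]$ is also minimum in $B$.
\end{lemma}

\begin{proof}
If $s\notin A$, then the parallel strip directly above or to the left of
$s$ runs alongside all of $s$, so it crosses every strip that $s$ crosses.
Repeating this step until a wall strip is reached defines a fold that maps
into $A$ and fixes $A$. Apply it to paths and to $T$-joins of $B$.
\end{proof}

\subsection{Sweeping Strips}

\begin{lemma}\label{le:sweep}
Let $G$ be a connected multigraph formed by edges of $B$, with all degrees
even. For each strip of $G$, choose two edges of $G$ on it as its
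\emph{marks}. Then $G$ has an Euler tour whose links cover, on each strip,
the two marks and all pixels between them.
\end{lemma}

\begin{proof}
Take any Euler tour and treat the strips $s$ one at a time. Each mark of
$s$ is an end of a link on $s$. If these two links coincide or share a
pixel, there is nothing to do. Otherwise, let the tour traverse them as
$p\to p'$ and $q\to q'$. Replace them by $p\to q$ and $p'\to q'$, and
reverse the part of the tour from $p'$ to $q$. The result is an Euler tour
with the same links on all other strips. Both new links pass over the gap
between the old ones, so their union is an interval. It contains
$p,p',q,q'$ and hence both marks.
\end{proof}

\section{Approximation Algorithms}

We prove the two ratios first. The running times are verified in
Section~\ref{sec:time}.

\subsection{Tours}

\begin{theorem}\label{th:tour}
A tour with at most $2.5\cdot\opt$ turns can be computed in $O(n^3)$ time.
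\end{theorem}

\begin{proof}
By Lemma~\ref{le:corner}, the graph $(C,F)$ has at most $\kappa$
components, and each contains a wall strip. Since $B[A]$ is connected, a
set $L$ of at most $\kappa-1$ of its edges connects them. Let $D$ consist
of the far ends of the strips in $C$, one copy for each strip. Then
$F+L+D$ is a connected multigraph on $C$, and its number of edges is at
most
\[
(|C|-\kappa)+(\kappa-1)+|C|<2|C|\le2\cdot\opt .
\]

Let $T$ be its set of odd-degree vertices. By (\ref{eq:end}), a strip of
$C\setminus A$ is incident only to its own two ends, so $T\subseteq A$.
Let $J$ be a minimum $T$-join of $B[A]$. An optimal tour visits all of $T$
by Lemma~\ref{le:lower}, so halving and Lemma~\ref{le:fold} give
$|J|\le\opt/2$.

Apply Lemma~\ref{le:sweep} to $G=F+L+D+J$, with the two ends of each strip
as its marks. The resulting cycle sweeps every strip of $C$ completely, so
it is a tour. It has at most $|G|\le2.5\cdot\opt$ turns.
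\end{proof}

\paragraph{Remark}
Matching is not needed to get below 3.75. Any spanning tree of $B[A]$
contains a $T$-join, which has fewer than $|C|$ edges. Using it as $J$
gives a tour with fewer than $3|C|\le3\cdot\cyc$ turns.

\subsection{Cycle Covers}\label{sec:cover}

For a cycle cover we can omit $L$. The $\kappa$ turns saved at the corners
will pay for moving parity between cycles. For this to work, $T$ has to
avoid certain strips.

Call a horizontal strip $s$ \emph{sheltered} if a strip $s^+$ in the row
directly above runs alongside all of $s$ and extends strictly beyond both
of its ends. For vertical strips, use the column directly to the left.
Observe that $s^+$ is a wall strip and crosses every strip that $s$
crosses. Let $\pi(s)$ be the first unsheltered strip in the sequence
$s,s^+,s^{++},\dots$. Then $\pi$ is a fold, and $\pi(A)\subseteq A$.

\begin{lemma}\label{le:join}
If $T$ is a set of unsheltered wall strips and $|T|$ is even, then $B$ has
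a $T$-join with at most $\cyc/2+\kappa-1$ edges.
\end{lemma}

\begin{proof}
View an optimal cycle cover $Z$ as a multigraph in $B$. Its image $\pi(Z)$
has $\cyc$ edges and even degrees, and it contains $T$ by
Lemma~\ref{le:lower}. Call the components of $\pi(Z)$ \emph{classes}. A
strip $s$ of $Z$ \emph{belongs} to the class containing $\pi(s)$. All
strips of one cycle belong to the same class, and we assign the links and
joints of the cycle to that class too. Two classes are \emph{doubly
adjacent} if each contains a horizontal strip that crosses a vertical
strip of the other. The \emph{key} of the pixel $(x,y)$ is $x-y$, which
decreases as we move left or up. The key of a class is the least key of
its joints.

\emph{Claim. Let $p$ be a joint of least key in a class $K$. Either $p$ is
an NW corner, or $K$ is doubly adjacent to a class of smaller key.}

Let $h$ and $v$ be the horizontal and the vertical strip through $p$. If
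$p$ is not an NW corner, we may assume by symmetry that it has an upper
neighbor $q$. Some link $\ell$ of $Z$ contains $q$. The left or upper end
of $\ell$ has a smaller key than $p$, so $\ell$ belongs to a class $K'$ of
smaller key than $K$. In particular, $\ell$ does not lie on $v$. It
therefore lies on a horizontal strip $h'$, which crosses $v$. If $\ell$
extended strictly beyond both ends of $h$, we would have $h'=h^+$, so
$\pi(h')=\pi(h)$ and $K'=K$. Hence one end of $\ell$ lies directly above a
pixel of $h$. The vertical strip $v'$ through that end belongs to $K'$ and
crosses $h$. The edges $\pi(h)\pi(v')$ and $\pi(v)\pi(h')$ prove the
claim.

By the claim, every component of the graph of double adjacencies contains
a class with a joint at an NW corner. So there are at most $\kappa$ such
components, and a wall strip belongs to each. Because $B[A]$ is connected,
the classes can be joined into a tree such that an edge of $B$ runs
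between any two neighbors, and all but at most $\kappa-1$ pairs of
neighbors are doubly adjacent.

Root this tree and process the classes $K$ from the leaves upward, letting
$T$ denote the strips whose parity is still wrong. If $|T\cap K|$ is odd,
take an edge from $K$ to its parent and toggle both endpoints in $T$. (At
the root, $|T\cap K|$ is even.) Now halve an Euler tour of $K$, take the
smaller of the two $(T\cap K)$-joins, and remove the strips of $K$ from
$T$. This uses at most $|K|/2+1$ edges, where $|K|$ is the number of edges
of $K$.

It remains to save the extra edge when it leads to a doubly adjacent
parent. In that case we can choose whether its endpoint in $K$ is
horizontal or vertical. Every edge has exactly one horizontal endpoint, so
the size of a $(T\cap K)$-join has the parity of the number of horizontal
strips in $T\cap K$. Our choice therefore controls this parity. We make it
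differ from the parity of $|K|/2$, which is an integer since $B$ is
bipartite. The smaller half then has at most $|K|/2-1$ edges. Summing over
all classes gives the bound.
\end{proof}

\begin{theorem}\label{th:cover}
A cycle cover with at most $2.5\cdot\cyc$ turns can be computed in
$O(n^3)$ time.
\end{theorem}

\begin{proof}
For $s\in C$, let $b(s)\in A$ be the strip crossing $s$ at its far end.
The first mark of $s$ is its near end. The second mark is its far end if
that is an SE corner, and otherwise the pixel where $s$ crosses
$\pi(b(s))$. Let $D'$ consist of the second marks, one copy for each
strip, except that the two strips at an SE corner share one copy.

Each strip of $C$ has two marks in $F+D'$. An edge at a shared NW or SE
corner is a mark of both its strips. Every other edge is a mark of one
strip, and its other endpoint is an unsheltered wall strip. (For edges of
$F$, note that a strip crossing another at the latter's near end cannot be
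sheltered.) Hence Lemma~\ref{le:join} applies to the set $T$ of odd-degree
vertices of $F+D'$. For a minimum $T$-join $J$ of $B[A]$, the multigraph
$G=F+D'+J$ has even degrees and satisfies
\[
|G|\le(|C|-\kappa)+|C|+(\cyc/2+\kappa-1)<2.5\cdot\cyc .
\]
Apply Lemma~\ref{le:sweep} to each component of $G$.

To check coverage, say that $s\in C$ \emph{skips} the pixels beyond its
second mark. Suppose that a strip $v\in C$, vertical by symmetry, skips
$p$. Then $p$ lies on one of the wall strips $h_1=b(v)$, $h_2=h_1^+$,
\dots, say on $h_i$. We show that $h_i\in C$ does not skip $p$. The far
end of $v$ is not an SE corner, so $h_1$ continues to the right of $v$,
and hence so do $h_2,\dots,h_i$. Thus $v\ne b(h_i)$, and the vertical
strip $v'$ through the right neighbor of $p$ reaches at least as far down
as $v$. But $h_i$ can skip $p$ only if $v=b(h_i)$ or $v=(v')^+$. So every
pixel is covered.

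Finally, no component degenerates to a single pixel. Each contains an NW
corner $p$, and some strip $s$ through $p$ has at least two pixels. The
other strip through $p$ is not $b(s)$. It begins at $p$, so it is not
$r^+$ for any $r$ crossing $s$ either. Hence the second mark of $s$
differs from $p$.
\end{proof}

\subsection{Running Time}\label{sec:time}

We count arithmetic operations at unit cost. A route may have many more
than $n$ turns, so we describe it implicitly, bundling parallel strips as
in \cite{abdfms}.

Horizontal chords from the reflex vertices cut $P$ into $O(n)$ rectangles
whose rows are strips. Split each rectangle into at most three
\emph{groups}: its first row, its last row, and its inner rows. Inner rows
are never wall strips. Group the vertical strips in the same way. The
groups, their crossings, the set $A$, and the values of $\pi$ on $A$ can
be found directly in $O(n^3)$ time.

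The strips of a group all cross the same strips. If $C$ omits one of them,
it contains all their common neighbors and needs none of the others. So
$C\setminus A$ is a minimum-weight vertex cover in the bipartite graph of
the $O(n)$ groups outside $A$, weighted by their sizes. Finding it takes
$O(n^3)$ time, as does finding $L$ and $J$ in $B[A]$.

In both algorithms, the strips of a group in $C\setminus A$ have degree 2
in $G$ and join the same two wall strips. Split the group into one or two
runs of odd size. Each run is a zigzag from one of these wall strips to
the other, and we store it as a single edge. This leaves a multigraph on
$A$ with $O(n)$ edges. The marks of a wall strip are edges of $B[A]$, so
the exchanges of Lemma~\ref{le:sweep} never cut a zigzag. There are $O(n)$
exchanges, each taking $O(n)$ time.

The output is thus a list of $O(n)$ links and zigzags, found in $O(n^3)$
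time. If $P$ is given as a grid graph, extracting its boundary and writing
out all turns takes $O(N)$ additional time. This completes the proofs of
Theorems~\ref{th:tour} and~\ref{th:cover}.

\section{Conclusion}

Both algorithms spend two turns on each strip of the cover and half of the
optimum on parity. The savings at the corners pay for connectivity in
Theorem~\ref{th:tour} and for the odd classes in Theorem~\ref{th:cover}.
We do not know whether both can be paid for at once.

\begin{problem}
Can a single tour with at most $2.5\cdot\cyc$ turns be found in polynomial
time?
\end{problem}

\begin{problem}
Can minimum-turn tours of integral orthogonal polygons be approximated
within a factor smaller than $2.5$?
\end{problem}

\end{document}
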